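\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
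\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\sw}{\mathsf w}
\newcommand{\sC}{\mathsf C}
\newcommand{\sT}{\mathsf T}
\newcommand{\scS}{\mathscr S}
\newcommand{\scV}{\mathscr V}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sh}{sh}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{(#2.)}}

\title[Many-body tilts in every dimension]{Surface decay and radius decay:\\ cluster expansion for many-body tilts in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a nearest-neighbor Gibbs measure in $\Z^d$ be tilted by $\sum_{x,r}g_{x,r}$, each $g_{x,r}$ being any function of the spins within distance $r$ of $x$. For $d=2$ and terms of size $\exp(-Cr)$, Laslier and Lubetzky rewrote the partition function as a polymer model with local, exponentially small weights. We determine the decay that such a representation requires in every dimension: $\exp(-Cr^{d-1})$ is enough for all base measures, and $\exp(-o(r^{d-1}))$ is not. In particular, radius decay is insufficient when $d\geq3$, already for the low temperature Ising model on suitable regions. We then show that radius decay does suffice, in every dimension, for strongly mixing base measures and for the infinite-volume Ising model at every non-critical point of its phase diagram (with even tilts on the coexistence line). For these models we also obtain infinite-volume limits and decay of correlations, including for tilts with power-law decay.
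\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a nearest-neighbor Gibbs measure on $\Z^d$, $d\geq2$, or on a finite region in it, with spins in a finite set $\scS$. The potentials may be inhomogeneous and may include hard constraints (see \S\ref{subsec:setup}). We measure distances and diameters in $\ell_\infty$, and write $X^{+k}$ for the set of sites within distance $k$ of $X$. A \emph{ball} is a set $B=B(x,r):=\{x\}^{+r}$, and its \emph{sphere} is $\partial B:=\{y:\dist(x,y)=r\}$. A \emph{tilt} is a family $\fg=(g_B)$ of functions $g_B:\scS^B\to\R$ indexed by the balls, and we abbreviate $g_{x,r}=g_{B(x,r)}$. For finite $\Lambda\subset\Z^d$, with $\E$ the expectation under $\mu$, put
\begin{equation}\label{eq:tilt}
\cH_\Lambda^\fg(\sigma):=\sum_{B\subset\Lambda}g_B(\sigma_B)\,,\qquad Z_\Lambda^\fg:=\E\big[e^{\cH_\Lambda^\fg}\big]\,,\qquad d\mu_\Lambda^\fg:=\frac{e^{\cH_\Lambda^\fg}}{Z_\Lambda^\fg}\,d\mu\,.
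\end{equation}
We ask how fast $\|g_{x,r}\|_\infty$ must decay for $Z_\Lambda^\fg$ to have a convergent polymer representation.

Here a \emph{polymer} is a nonempty subset of $\Lambda$ that is connected in the nearest-neighbor graph. A \emph{compatibility relation} is a symmetric relation under which intersecting polymers are incompatible, and incompatible polymers intersect or are adjacent. For activities $w$, let $\Xi(w):=\sum_\cF\prod_{\gamma\in\cF}w(\gamma)$, summed over all families $\cF$ of pairwise compatible polymers. By the criterion of Koteck\'y and Preiss~\cite{KP}, $\log\Xi(w)$ has an absolutely convergent cluster expansion as soon as
\begin{equation}\label{eq:kappa}
|w(\gamma)|\leq e^{-\kappa_d|\gamma|}\quad\mbox{for all $\gamma$}\,,\qquad\mbox{where }\kappa_d:=4+2\log(2d)\,.
\end{equation}
Expanding $\prod_B(1+(e^{g_B}-1))$ directly makes the polymers unions of balls, so that \eqref{eq:kappa} calls for decay of volume order, $\exp(-Cr^d)$. Laslier and Lubetzky~\cite{LL} recently found a better representation in the plane. The next definition records its properties.

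\begin{definition}[Local expansion]\label{def:local}
A class $\cG$ of tilts has a \emph{local expansion} in $\Lambda$ with \emph{rate} $\kappa$ and \emph{range} $M$ if there are a compatibility relation and, for each $\fg\in\cG$, real weights $\sw^\fg(\gamma,\eta)$, indexed by polymers $\gamma$ and $\eta\in\scS^\gamma$, such that:
\begin{enumerate}[(E1)]
\item $Z_\Lambda^\fg=\E\big[\sum_\cF\prod_{\gamma\in\cF}\sw^\fg(\gamma,\sigma_\gamma)\big]$, the sum being over pairwise compatible families;
\item $|\sw^\fg(\gamma,\eta)|\leq e^{-\kappa|\gamma|}$ for all $\gamma,\eta$;
\item $\sw^\fg(\gamma,\cdot)=\sw^{\fg'}(\gamma,\cdot)$ whenever $g_B=g'_B$ for all balls $B\subset\gamma^{+M|\gamma|}$.
\end{enumerate}
The dependence of the weights on $\mu$ and $\Lambda$ is unrestricted.
\end{definition}

The main theorem of~\cite{LL} concerns $d=2$, a simply connected $\Lambda$, and the class
\begin{equation}\label{eq:radius}
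\|g_{x,r}\|_\infty\leq e^{-C_\star(r+1)}\qquad\mbox{for all $x,r$}\,,
\end{equation}
with $C_\star$ larger than an absolute constant. It gives (E1) and (E2) with rate $C_\star/10$, for every base measure. Property (E3) is not part of that statement, but the weights built in~\cite{LL} have it with $M=1$, and the proofs of infinite-volume limits and decay of correlations there rely on it. Some such condition is needed for the question to have content. Without it, (E1) and (E2) could be met under \eqref{eq:radius}, in any dimension, by giving each singleton the weight $(Z_\Lambda^\fg)^{1/|\Lambda|}-1$.

Our first two results identify the decay required in $\Z^d$. It is governed by the surface of the ball, which is comparable to the radius only in the plane.

\begin{maintheorem}\label{thm:surface}
Let $d\geq2$ and $\kappa\geq0$. For every nearest-neighbor Gibbs measure $\mu$ and every finite $\Lambda\subset\Z^d$, the class of tilts satisfying
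\begin{equation}\label{eq:surface}
\|g_B\|_\infty\leq e^{-(\kappa+2)|\partial B|}\qquad\mbox{for all balls $B$}
\end{equation}
has a local expansion in $\Lambda$ with rate $\kappa$ and range $1$, in which compatible means disjoint.
\end{maintheorem}

For $d=2$ we have $|\partial B(x,r)|\leq8(r+1)$, so \eqref{eq:radius} yields the rate $C_\star/8-2$, which is at least $C_\star/10$ when $C_\star\geq80$. This recovers \cite[Thm.~1]{LL}, with no topological condition on $\Lambda$.

\begin{maintheorem}\label{thm:sharp}
Let $d\geq2$ and $M\geq1$, let $(a_r)_{r\geq0}$ be nonnegative, and let $\cG$ be the class of tilts with $\|g_{x,r}\|_\infty\leq e^{-a_r}$ for all $x,r$.
\begin{enumerate}[(a)]
\item If $\liminf a_r/r^{d-1}=0$, then there is a nearest-neighbor Gibbs measure on $\{\pm1\}^\Lambda$, for some box $\Lambda$, for which $\cG$ has no local expansion with rate $\kappa_d$ and range $M$.
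\item If $\liminf(a_r\log r)/r^{d-1}=0$ and $\beta\geq2$, then the same conclusion holds for the zero-field Ising model at inverse temperature $\beta$, with free boundary conditions, on some finite connected $\Lambda$ with connected complement.
\end{enumerate}
When $d\geq3$, both parts apply to the class \eqref{eq:radius}, whatever the value of $C_\star$.
\end{maintheorem}

Our convention for the Ising weights is $\exp(\beta\sum_{x\sim y}\sigma_x\sigma_y+h\sum_x\sigma_x)$. The reason behind Theorem~\ref{thm:sharp} is that a local expansion allows distant perturbations to transmit only $O(a_r+1)$ bits into a ball of radius $r$ (Lemma~\ref{lem:bits}), whereas a Markov field can carry one bit per surface site.

This obstruction needs long-range order along many separate channels, and the next theorem shows that it is absent in the usual non-critical models. Call a Gibbs measure \emph{strongly mixing}, with constants $A,\alpha>0$, if its finite-volume kernels satisfy
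\begin{equation}\label{eq:ssm}
\big\|\mu_V^\xi(\sigma_x\in\cdot)-\mu_V^{\xi'}(\sigma_x\in\cdot)\big\|_{\rm TV}\leq Ae^{-\alpha\ell}
\end{equation}
for all finite $V\ni x$, all $\ell$, and all admissible $\xi,\xi'$ that agree on $B(x,\ell)\setminus V$. We consider three kinds of base measures:
\begin{enumerate}[(A)]
\item a strongly mixing nearest-neighbor Gibbs measure, on $\Z^d$ or on a finite region;
\item the Ising measure on $\Z^d$ with $h\neq0$, or with $h=0$ and $\beta<\beta_c$;
\item the plus Ising measure on $\Z^d$ with $h=0$ and $\beta>\beta_c$; in this case all tilts are required to be \emph{even}, that is, $g_B(-\sigma)=g_B(\sigma)$.
\end{enumerate}

\begin{maintheorem}\label{thm:radius}
Let $d\geq2$, let $\mu$ be as in {\rm(A)}, {\rm(B)} or {\rm(C)}, and let $a>0$. There is a constant $C_0$, depending only on $d,a$ and on $(|\scS|,A,\alpha)$ or $(\beta,h)$, with the following property. For every $\kappa\geq1$ and every finite connected $\Lambda$, the class of tilts satisfying
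\[
\|g_{x,r}\|_\infty\leq e^{-C_0-\kappa-ar}\qquad\mbox{for all $x,r$}
\]
has a local expansion in $\Lambda$ with rate $\kappa$ and range $C_0\kappa$, whose weights do not depend on the spins.
\end{maintheorem}

Taking $a=1$ covers \eqref{eq:radius} with rate $C_\star-C_0$. As the weights are deterministic, for $\kappa\geq\kappa_d$ the cluster expansion converges to $\log Z_\Lambda^\fg$ itself. Unlike in Theorem~\ref{thm:surface}, the weights here are extracted from a mixing estimate for the tilted measures (Proposition~\ref{prop:compare}). That estimate also has the following consequence, in which exponential decay is no longer required.

\begin{maincoro}\label{cor:decay}
Let $\mu$ be as in Theorem~\ref{thm:radius} and let $a,s>0$. There are $\epsilon,c,C>0$ such that, if $\|g_{x,r}\|_\infty\leq\epsilon e^{-ar}$ for all $x,r$, then $\mu_\Lambda^\fg$ converges weakly as $\Lambda\uparrow\Z^d$, and under each $\mu_\Lambda^\fg$ and under the limit,
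\begin{equation}\label{eq:decay}
|\Cov(F,F')|\leq C(|X|+|X'|)\,e^{-c\dist(X,X')}
\end{equation}
for all finite $X,X'$ and all functions $F(\sigma_X)$, $F'(\sigma_{X'})$ bounded by $1$. If $\|g_{x,r}\|_\infty\leq\epsilon(r+1)^{-3d-2-s}$, the same holds with $(1+\dist(X,X'))^{-s}$ in place of the exponential.
\end{maincoro}

The proof of Theorem~\ref{thm:surface} follows the scheme of~\cite{LL}: outermost boundaries are peeled off, and the weights are ratios of interior partition functions, as in Zahradn\'{\i}k~\cite{Zah}. Our change is to group balls by the intersections of their spheres, which reduces the geometry to a convexity argument. The main new content of this paper is in Theorems~\ref{thm:sharp} and~\ref{thm:radius}.

Dobrushin and Martirosyan~\cite{DM1,DM2} showed that many-body perturbations can destroy analyticity, even at high temperature, unless they are exponentially small in the number of bodies. Accordingly, our arguments use positivity and apply only to real tilts. At high temperature, conclusions like those of Corollary~\ref{cor:decay} are classical; see Gross~\cite{Gro}. At low temperature, Usuki~\cite{Usu} proved that phase coexistence survives even perturbations with power-law decay, and \cite[Prop.~3.4]{LL} gives decay of correlations under \eqref{eq:radius} for $d=2$ and large $\beta$, with a prefactor exponential in $|X|+|X'|$.

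For general non-critical parameters, the closest work is that of Ott~\cite{Ott1,Ott2} (see also~\cite{DG}). Building on~\cite{MO,HS}, he expands finite-range perturbations of the Ising and random-cluster models using coupling from the past and a space-time coarse graining. The coding in \S\ref{subsec:dynamics} is a variant of his construction. Codings under strong mixing go back to Spinka~\cite{Spi}, and sampling in $d+1$ local passes is in the spirit of~\cite{BK}. The tree of clusters in \S\ref{subsec:ordered} adapts an idea of Ray and Spinka~\cite{RS}. To reach radius decay we do not expand over the coding. We tilt its independent inputs and apply the two-copy exchange of van den Berg~\cite{vdB} to them, so that only paths of balls need to be counted, as in disagreement percolation for ball models~\cite{HH}.

\begin{remark}[What is left open]
For the infinite-volume Ising model in $d\geq3$, we do not know whether radius decay suffices at $(\beta_c,0)$, or for tilts that are not even when $h=0$ and $\beta>\beta_c$. In case (C) we do not treat finite-volume plus boundary conditions. Finally, the example in Theorem~\ref{thm:sharp}(a) has hard constraints; for bounded potentials, a factor $\log r$ separates Theorem~\ref{thm:surface} from Theorem~\ref{thm:sharp}(b).
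\end{remark}

\subsection*{Applications}

\begin{example}[Non-critical Ising]
Let $\mu$ be the zero-field plus measure on $\Z^d$, for any $d\geq2$ and $\beta\neq\beta_c$, and let $\mathscr C_x$ be the connected component of equal spins containing $x$. The tilts
\[
g_{x,r}=e^{-Cr}\one_{\{\diam\mathscr C_x=r-1\}}\qquad\mbox{and}\qquad g_{x,r}=e^{-C(r+1)}\Big|\sum_{y\in B(x,r)}\sigma_y\Big|
\]
correspond to the examples that~\cite{LL} treats for $d=2$ and very small or very large $\beta$. Both are even, so Theorem~\ref{thm:radius} and Corollary~\ref{cor:decay} apply once $C\geq C(d,\beta)$.
\end{example}

\begin{example}[Arbitrary Ising measures in $\Z^3$]
At any temperature, including $\beta_c$, and in any region with any boundary condition, Theorem~\ref{thm:surface} gives a local expansion when $\|g_{x,r}\|_\infty\leq e^{-C(r+1)^2}$ with $C$ large. By Theorem~\ref{thm:sharp}(b), the exponent $2$ cannot be lowered in this statement.
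\end{example}

\section{Proof of Theorems~\ref{thm:surface} and~\ref{thm:sharp}}

\subsection{Setup}\label{subsec:setup}
Fix potentials $\scV_x:\scS\to\R\cup\{+\infty\}$ and $\scV_{xy}:\scS^2\to\R\cup\{+\infty\}$ on the sites and edges of $\Z^d$. A configuration is \emph{admissible} if all the potentials are finite on it. For finite $V$ and admissible $\xi$, let $\mu_V^\xi$ be the law on configurations equal to $\xi$ off $V$ with weights proportional to
\[
\exp\Big(-\sum_{x\in V}\scV_x(\sigma_x)-\sum_{xy\,:\,\{x,y\}\cap V\neq\emptyset}\scV_{xy}(\sigma_x,\sigma_y)\Big)\,.
\]
A nearest-neighbor Gibbs measure is a law $\mu$ on admissible configurations having these conditional laws. Measures on finite regions are included, by letting the $\scV_x$ freeze the spins outside the region. The product form of the weights gives the domain Markov property: if $V_1,\ldots,V_k$ are finite, disjoint and pairwise nonadjacent, then, given the spins off their union, the $\sigma_{V_i}$ are independent, and the law of $\sigma_{V_i}$ depends only on the spins adjacent to $V_i$.

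\begin{lemma}\label{lem:KP}
If the real activities $w,w'$ satisfy \eqref{eq:kappa}, then $\Xi(w),\Xi(w')>0$ and
\[
|\log\Xi(w)-\log\Xi(w')|\leq\sum_\gamma e^{|\gamma|}\,|w(\gamma)-w'(\gamma)|\,.
\]
\end{lemma}
\begin{proof}
At most $(2de)^k$ connected sets of size $k$ contain a given site, and
\begin{equation}\label{eq:animals}
(2de)^ke^{(1-\kappa_d)k}=(2de^2)^{-k}\,.
\end{equation}
Hence the sum of $|w(\gamma')|e^{|\gamma'|}$ over all $\gamma'$ incompatible with $\gamma$ is at most $(2d+1)|\gamma|\sum_{k\geq1}(2de^2)^{-k}\leq|\gamma|$. Under this condition, the theorem of~\cite{KP} states that $\Xi(w)$ is the exponential of its cluster expansion, and that the clusters incompatible with $\gamma$ contribute at most $|\gamma|$ in absolute value. Now $\partial\Xi/\partial w(\gamma)$ is the partition function of the polymers compatible with $\gamma$, so $|\partial\log\Xi/\partial w(\gamma)|\leq e^{|\gamma|}$. Integrate along the segment from $w$ to $w'$.
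\end{proof}

\subsection{Geometry of spheres}
Say that two balls are \emph{linked} if their spheres intersect. A \emph{web} is a finite nonempty set $\cD$ of balls that is connected under this relation. Put
\[
\gamma(\cD):=\bigcup_{B\in\cD}\partial B\,,\qquad\overline\cD:=\bigcup_{B\in\cD}B\,,\qquad I(\cD):=\overline\cD\setminus\gamma(\cD)\,.
\]
Spheres are connected since $d\geq2$, so $\gamma(\cD)$ is connected. A site of $I(\cD)$ lies in $B\setminus\partial B$ for some $B\in\cD$, so all of its neighbors lie in $\overline\cD$.

\begin{lemma}[two webs]\label{lem:webs}
If $\cD,\cD'$ are webs and $\gamma(\cD)\cap\gamma(\cD')=\emptyset$, then one of the following holds:
\[
\overline\cD\cap\overline{\cD'}=\emptyset\,,\qquad\overline{\cD'}\subset I(\cD)\,,\qquad\overline\cD\subset I(\cD')\,.
\]
\end{lemma}
\begin{proof}
Suppose that $B\in\cD$ and $B'\in\cD'$ intersect. A site of $B\cap B'$ with maximal first coordinate lies on $\partial B$ or on $\partial B'$; by symmetry, say on $\partial B'$. The connected set $\gamma(\cD')$ then meets $B$ and avoids $\partial B$, so it is contained in $B\setminus\partial B$. This last set is a box, so it contains $\overline{\cD'}$ as well. If $\gamma(\cD)$ met a ball of $\cD'$, the same argument would give $\overline\cD\subset\overline{\cD'}\subset B\setminus\partial B$, which is absurd. Thus $\overline{\cD'}\subset I(\cD)$.
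\end{proof}

\subsection{Proof of Theorem~\ref{thm:surface}}\mbox{}

\step{1}{Outermost webs}
A finite set $\cA$ of balls splits into maximal webs, its \emph{components}, and these have pairwise disjoint sets $\gamma(\cD)$. For $V\subset\Lambda$ and a function $t$ on webs, let
\[
\Xi_V[t]:=\sum_{\cA}\ \prod_{\cD\text{ component of }\cA}t(\cD)\,,
\]
where $\cA$ runs over all sets of balls contained in $V$. Call a component $\cD$ \emph{outermost} if no other component $\cD'$ has $\overline\cD\subset I(\cD')$. By Lemma~\ref{lem:webs}, the outermost components $\cD_i$ have pairwise disjoint sets $\overline{\cD_i}$, and each remaining ball lies in exactly one $I(\cD_i)$. Conversely, take webs $\cD_i$ with the $\overline{\cD_i}\subset V$ pairwise disjoint, and arbitrary sets $\cA_i$ of balls in $I(\cD_i)$. The components of their union are the $\cD_i$, which are the outermost ones, and the components of the $\cA_i$. Therefore
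\begin{equation}\label{eq:recursion}
\Xi_V[t]=\sum_{\{\cD_i\}}\prod_i t(\cD_i)\,\Xi_{I(\cD_i)}[t]\,,
\end{equation}
the sum being over all sets of webs with the $\overline{\cD_i}\subset V$ pairwise disjoint.

\step{2}{The weights}
Let $f(\cD):=\prod_{B\in\cD}(e^{g_B}-1)$, so that $\Xi_V[f]=e^{\cH_V^\fg}$. Write $\E_V$ for the conditional expectation given the spins off $V$, and define
\begin{equation}\label{eq:w-web}
w(\cD):=\frac{\E_I[f(\cD)\,e^{\cH_I^\fg}]}{\E_I[e^{\cH_I^\fg}]}\qquad\mbox{for }I=I(\cD)\,.
\end{equation}
By the Markov property this is a function of the spins on $\gamma(\cD)$; set it to $0$ when those spins have probability zero. We show by induction on $|V|$ that $\E_V\Xi_V[f]=\E_V\Xi_V[w]$ almost surely, the case $V=\emptyset$ being trivial. Fix a term of \eqref{eq:recursion} and put $I_i=I(\cD_i)$. The $I_i$ are pairwise nonadjacent subsets of $V$, so conditioning on the spins off $\bigcup I_i$ makes the factors of this term independent. For each factor, \eqref{eq:w-web} and the induction hypothesis (as $|I_i|<|V|$) give
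\[
\E_{I_i}\big[f(\cD_i)\,\Xi_{I_i}[f]\big]=w(\cD_i)\,\E_{I_i}\Xi_{I_i}[f]=\E_{I_i}\big[w(\cD_i)\,\Xi_{I_i}[w]\big]\,.
\]
Multiplying over $i$, applying $\E_V$ and summing completes the induction. The case $V=\Lambda$ yields (E1), with compatibility being disjointness, for
\[
\sw^\fg(\gamma,\cdot):=\sum_{\cD\,:\,\overline\cD\subset\Lambda,\ \gamma(\cD)=\gamma}w(\cD)\,.
\]
This weight involves only balls inside the bounding box of $\gamma$, which gives (E3) with $M=1$.

\step{3}{The bound}
The ratio \eqref{eq:w-web} is an average of $f(\cD)$, so $|w(\cD)|\leq\prod_{B\in\cD}2e^{-(\kappa+2)|\partial B|}$. Also $\sum_{B\in\cD}|\partial B|\geq|\gamma(\cD)|$. For each $r$, at most $|\gamma|$ spheres of radius $r$ are contained in $\gamma$, as each is determined by its lexicographically first site. Hence
\[
|\sw^\fg(\gamma,\eta)|\leq e^{-(\kappa+1)|\gamma|}\prod_{B\,:\,\partial B\subset\gamma}\big(1+2e^{-|\partial B|}\big)\leq\exp\Big(-(\kappa+1)|\gamma|+2|\gamma|\sum_{r\geq0}e^{-|\partial B(0,r)|}\Big)\,.
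\]
The last sum is at most $e^{-1}+\sum_{r\geq1}e^{-8r}<\frac12$, which proves (E2).\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
The obstruction is contained in the following lemma, in which $\mu$ may be any probability measure on $\{\pm1\}^\Lambda$.

\begin{lemma}\label{lem:bits}
There is $C=C(d,M)$ with the following property. Suppose that the class $\cG$ of Theorem~\ref{thm:sharp} has a local expansion in $\Lambda$ with rate $\kappa_d$ and range $M$, and let $B=B(0,r)\subset\Lambda$. Let $\fg^1,\ldots,\fg^N\in\cG$ vanish on all balls within distance $C(a_r+1)$ of $B$, and let $E_1,\ldots,E_N$ be disjoint events, depending only on $\sigma_B$, with $\mu_\Lambda^{\fg^i}(E_i)\geq\frac34$ for all $i$. Then $\log N\leq C(a_r+1)$.
\end{lemma}
\begin{proof}
Put $\lambda=e^{-a_r}\leq1$. For $J\subset\{1,\ldots,N\}$ let $E_J=\bigcup_{j\in J}E_j$, and let $\ff^J$ be the tilt whose only nonzero term is $\log(1+\lambda\one_{E_J})$, on the ball $B$. Then $\ff^J$ and $\fg^i+\ff^J$ belong to $\cG$, and
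\[
Z_\Lambda^{\fg^i+\ff^J}=Z_\Lambda^{\fg^i}\big(1+\lambda\,\mu_\Lambda^{\fg^i}(E_J)\big)\,.
\]
Consequently, whenever $i\in J\setminus J'$,
\begin{equation}\label{eq:separated}
\log Z_\Lambda^{\fg^i+\ff^J}-\log Z_\Lambda^{\fg^i+\ff^{J'}}\geq\log\frac{1+3\lambda/4}{1+\lambda/4}\geq\frac\lambda4\,.
\end{equation}

We now count how many of the sets $J$ the weights can tell apart. Call a polymer $\gamma$ \emph{near} if $B\subset\gamma^{+M|\gamma|}$. By (E3), only near polymers have weights that depend on $J$. A near polymer of size $k$ has a site within distance $Mk$ of the origin, so there are at most $(2Mk+1)^d(2de)^k$ of them. Let $n=\lceil a_r+C_1\rceil$, where here and below $C_j=C_j(d,M)$. By \eqref{eq:animals}, if $C_1$ is large then
\begin{equation}\label{eq:tail}
\sum_{\gamma\text{ near},\ |\gamma|>n}2e^{(1-\kappa_d)|\gamma|}\leq\sum_{k>n}2(2Mk+1)^de^{-2k}\leq\frac\lambda{10}\,.
\end{equation}
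There are at most $P:=e^{C_2n}$ pairs $(\gamma,\eta)$ with $\gamma$ near and $|\gamma|\leq n$. For such $\gamma$, the set $\gamma^{+M|\gamma|}$ contains $B$ and has diameter at most $(2M+1)n$. So if $C$ is large, (E3) gives $\sw^{\fg^i+\ff^J}(\gamma,\eta)=\sw^{\ff^J}(\gamma,\eta)$ for every $i$.

Round each of these weights, which lie in $[-1,1]$, down to a multiple of $\theta:=\lambda e^{-n}/(10P)$. As $J$ varies, there are at most $(2/\theta+2)^P\leq\exp(e^{C_3n})$ outcomes. Suppose that $J\neq J'$ had the same outcome. By Lemma~\ref{lem:KP} and \eqref{eq:tail}, for every $i$ and $\sigma$ the sums inside the expectation in (E1), for $\fg^i+\ff^J$ and $\fg^i+\ff^{J'}$, would be positive, with logarithms differing by at most $Pe^n\theta+\lambda/10=\lambda/5$. Taking expectations contradicts \eqref{eq:separated}. Hence $2^N\leq\exp(e^{C_3n})$, and the lemma follows.
\end{proof}

To prove the theorem, we let $r\to\infty$ along a subsequence realizing the $\liminf$, and violate the conclusion of the lemma. Put $B=B(0,r)$ and $\ell=r^d$, and let $e_1,\ldots,e_d$ be the unit vectors.

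\step{1}{Wires}
We choose sites $u_1,\ldots,u_m$ on the face $\{x_1=r\}$ of $B$, and join each $u_j$ to $v_j:=u_j+\ell e_1$ by its own wire.

For part (a), let $\Lambda=[-r,r+\ell]\times[-r,r]^{d-1}$. Force equal spins across all edges parallel to $e_1$, and let all other potentials vanish, so that the lines parallel to $e_1$ carry independent uniform signs. Let the $u_j$ be all $m=(2r+1)^{d-1}$ sites of the face. Then $\varrho:=\E[\sigma_{u_j}\sigma_{v_j}]=1$.

For part (b), let $b=\lceil\log\ell\rceil$. Let the $u_j$ be the sites of the face whose second coordinate is a multiple of $b+1$ and whose later coordinates are even, so that $m\geq c(d)\,r^{d-1}/\log r$. Put
\[
W_j:=\{u_j+e_1\}\cup\{u_j+ke_1+k'e_2:2\leq k\leq\ell,\ 0\leq k'<b\}\,,\qquad\Lambda:=B\cup\bigcup_jW_j\,.
\]
Both $\Lambda$ and its complement are connected. The $W_j$ are pairwise nonadjacent, and each is joined to $B$ by a single edge. By spin-flip symmetry, the marginals of $\mu$ on $B$ and on $W_j\cup\{u_j\}$ are thus the free Ising measures on these sets.

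We claim that $\varrho:=\E[\sigma_{u_j}\sigma_{v_j}]\geq\frac12$. If $\sigma_{u_j}\neq\sigma_{v_j}$, then the spins disagree across every edge of some minimal cut separating $u_j$ from $v_j$. For a given cut with $n$ edges, this has probability at most $e^{-2\beta n}$, by flipping one side. The cut is either one of the first two edges of the wire, or a self-avoiding dual path in the rectangle that starts on the side joining the corners $u_j+2e_1$ and $v_j$ and ends on another side. If $n<b$, it must end on a short side, leaving at most $2n$ choices for its first edge. So for $\beta\geq2$ and $b\geq2$,
\[
\mu(\sigma_{u_j}\neq\sigma_{v_j})\leq2e^{-2\beta}+\sum_{n\geq1}2n(3e^{-2\beta})^n+\ell\sum_{n\geq b}(3e^{-2\beta})^n\leq\frac14\,.
\]

\step{2}{Sending a word}
Let $t=e^{-a_0}$. For $s\in\{\pm1\}^m$, let $\fg^s\in\cG$ have the terms $g_{v_j,0}=ts_j\sigma_{v_j}$ and no others. Averaging over the $j$th wire, given $\sigma_B$, produces a factor proportional to $1+\varrho\tanh(t)s_j\sigma_{u_j}$. Hence the marginal of $\mu_\Lambda^{\fg^s}$ on $B$ is
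\[
P_s(\sigma_B)\propto\exp\Big(t'\sum_js_j\sigma_{u_j}\Big)\mu(\sigma_B)\,,\qquad\mbox{where }\tanh t'=\varrho\tanh t\,.
\]
Note that $t_0\leq t'\leq1$ for $t_0:=\frac12\tanh t$. The Hessian of $\psi(\theta):=\log\E\exp(\sum_j\theta_j\sigma_{u_j})$ is the covariance matrix of $(\sigma_{u_j})$ under the fields $\theta$. These spins are independent in case (a), and conditionally independent given the rest of $\sigma_B$ in case (b). For $\theta\in[-1,1]^m$ their (conditional) variances are at least some $c_1=c_1(d,\beta)\in(0,1]$, so the Hessian is at least $c_1$ times the identity. If $s,s'$ differ in at least $m/4$ places, it follows that
\[
\sum_{\sigma_B}\sqrt{P_sP_{s'}}=\exp\Big(\psi\big(t'\tfrac{s+s'}2\big)-\tfrac12\psi(t's)-\tfrac12\psi(t's')\Big)\leq e^{-c_1t_0^2\|s-s'\|_2^2/8}\leq e^{-2c_2m}\,,
\]
where $c_2:=c_1t_0^2/16$.

\step{3}{Decoding}
A Hamming ball of radius $m/4$ has at most $2^me^{-m/8}$ points, by Hoeffding's inequality. We may therefore pick greedily $N=\lfloor e^{c_2m}\rfloor$ words $s^1,\ldots,s^N$, any two of which differ in at least $m/4$ places. The events $E_i:=\{P_{s^i}>P_{s^k}\mbox{ for all }k\neq i\}$ are disjoint, and for large $r$,
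\[
P_{s^i}(E_i^c)\leq\sum_{k\neq i}\sum_{\sigma_B}\sqrt{P_{s^i}P_{s^k}}\leq e^{-c_2m}\leq\tfrac14\,.
\]
Along our subsequence $a_r+1=o(m)$ in both cases, and the tilts $\fg^{s^i}$ sit at distance $\ell\gg m$ from $B$. If a local expansion existed, Lemma~\ref{lem:bits} would give $\log N=o(m)$, a contradiction.\qed

\section{Radius decay away from criticality}

Throughout this section $R:=10$, and $\LL:=\Z^d\times\Z_{\geq0}$ carries the $\ell_\infty$ distance. Given a scale $L$, the \emph{block} $z\in\Z^d$ is the set of sites $D_z:=Lz+\{0,\ldots,L-1\}^d$. We write $D(G):=\bigcup_{z\in G}D_z$, and $[X]:=\{(z,0):D_z\cap X\neq\emptyset\}\subset\LL$ for a set of sites $X$.

Consider independent finite-valued variables $U=(U_v)_{v\in\LL}$, with law $\PP$, and a rule that declares some vertices of $\LL$ \emph{bad}, such that:
\begin{enumerate}
\item[(C1)] the event that $v$ is bad depends only on $U$ in $v^{+R}$, and has probability at most $\delta$.
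\end{enumerate}
Put $N_0:=(6R+1)^{d+1}$. Every finite $T\subset\LL$ contains at least $|T|/N_0$ vertices at mutual distances greater than $2R$, so
\begin{equation}\label{eq:all-bad}
\PP(\mbox{all vertices of $T$ are bad})\leq\delta^{|T|/N_0}\,.
\end{equation}
Call $U$ \emph{regular} if there is no infinite self-avoiding path of bad vertices with steps of length at most $3R$. For small $\delta$ this holds almost surely, by \eqref{eq:all-bad}, and it is unaffected by changing finitely many $U_v$. Let $S_v(U)$ consist of $v$ and all vertices reachable from $v$ by steps of length at most $R$, each of which lands on a bad vertex. Put $\Delta_v(U):=S_v(U)^{+2R}$.

\begin{definition}[Coding]\label{def:coding}
A finite-valued random field $Y=(Y_x)_{x\in\Z^d}$ is \emph{codable} if, for every small enough $\delta>0$, there are a scale $L=L(\delta)$, variables $U$ and a rule satisfying (C1), and a version $Y(U)$ of the field, defined for regular $U$, such that:
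\begin{enumerate}
\item[(C2)] if $U,U'$ are regular and agree on $\Delta_{(z,0)}(U)$, then $Y(U)$ and $Y(U')$ agree on $D_z$.
\end{enumerate}
\end{definition}

In case (C), let $(\sigma,\omega)$ be the Edwards--Sokal coupling of the plus measure with the random-cluster measure $\phi$ of parameters $1-e^{-2\beta}$ and $2$. Thus the unique infinite cluster of $\omega$ has spin $+1$, and the finite clusters have independent uniform spins; see~\cite{Gri}.

\begin{proposition}[Codings]\label{prop:coding}
In cases {\rm(A)} and {\rm(B)} the field $Y=\sigma$ is codable. In case {\rm(C)} the field $Y_x=(\omega_{\{x,x+e_i\}},\sigma_x\sigma_{x+e_i})_{i\leq d}$ is codable. In case {\rm(A)}, $L(\delta)$ depends on $\mu$ only through $(|\scS|,A,\alpha)$.
\end{proposition}

An even function of the spins in a ball is a function of the products $\sigma_x\sigma_{x+e_i}$ in that ball. So in all three cases $g_B$ is a function of $Y_B$. For a tilt with finitely many nonzero terms, write $\mu^\fg$ for the law of $Y$ tilted by $\cH^\fg:=\sum_Bg_B$.

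\begin{proposition}[Comparison]\label{prop:compare}
Let $Y$ be codable and let $a,s>0$. There are $\epsilon,c,C>0$, depending only on $d,a,s$ and the function $L(\cdot)$, with $c\leq a/4$, such that the following holds for each of the two choices
\[
\epsilon_r=\epsilon e^{-ar},\ \ \varphi(t)=e^{ct}\qquad\mbox{or}\qquad\epsilon_r=\epsilon(r+1)^{-2d-2-s},\ \ \varphi(t)=(1+ct)^s\,.
\]
Let $\fg,\fg'$ have finitely many nonzero terms, with $\|g_{x,r}\|_\infty,\|g'_{x,r}\|_\infty\leq\epsilon_r$. Let $X,X'$ be finite and nonempty, and let $F(Y_X)$ and $F'(Y_{X'})$ be bounded by $1$.
\begin{enumerate}[(a)]
\item If $g_B=g'_B$ for all $B\subset X^{+n}$, then $|\mu^\fg(F)-\mu^{\fg'}(F)|\leq2|X|/\varphi(n)$.
\item Under $\mu^\fg$ we have $|\Cov(F,F')|\leq C|X|/\varphi(\dist(X,X'))$.
\end{enumerate}
\end{proposition}

We prove Proposition~\ref{prop:compare} in \S\ref{subsec:compare} and Proposition~\ref{prop:coding} in \S\S\ref{subsec:inputs}--\ref{subsec:ordered}. Theorem~\ref{thm:radius} and Corollary~\ref{cor:decay} are deduced in \S\ref{subsec:conclusion}.

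\subsection{Comparison of tilted measures: proof of Proposition~\ref{prop:compare}}\label{subsec:compare}
We will choose $\delta$ first, which fixes $L$, then $c$, and finally $\epsilon$. Put $q:=2^{N_0}e\,\delta^{1/N_0}$, and assume from the start that
\begin{equation}\label{eq:small}
q\leq\tfrac12\qquad\mbox{and}\qquad2N_0L^d\sum_r(2r+1)^d\epsilon_r\leq1\,.
\end{equation}

\step{1}{Bad vertices stay sparse}
Write $\cH(U)=\cH^\fg(Y(U))$ and let $d\nu^\fg\propto e^{\cH}d\PP$, so that $Y(U)$ has law $\mu^\fg$ under $\nu^\fg$. We claim that for every finite $T_0\subset\LL$,
\begin{equation}\label{eq:peierls}
\nu^\fg(\mbox{all vertices of $T_0$ are bad})\leq(2q)^{|T_0|}\,.
\end{equation}
Assume $T_0\neq\emptyset$, and in this step take components with respect to steps of length at most $3R$. For finite $T\supset T_0$, let $\cE_T$ be the event that $T$ is the union of the components of the bad set that meet $T_0$. Obtain $U'$ from $U$ by resampling the variables in $T^{+R}$.

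On $\cE_T$, every bad vertex outside $T$ is outside $T^{+3R}$. So if $v\notin T^{+3R}$, then $S_v(U)$ avoids $T^{+3R}$, by induction along paths, and $\Delta_v(U)$ avoids $T^{+R}$. By (C2), $Y(U)$ and $Y(U')$ differ in at most $N_0|T|$ blocks, and \eqref{eq:small} gives $|\cH(U)-\cH(U')|\leq|T|$. The event that $T$ is bad for $U$ is independent of $U'$, by (C1). Thus \eqref{eq:all-bad} yields
\[
\int_{\cE_T}e^{\cH}\,d\PP\leq e^{|T|}\,\delta^{|T|/N_0}\int e^{\cH}\,d\PP\,.
\]
There are at most $2^{N_0n}$ possible sets $T$ of size $n$: explore $T$ from $T_0$, recording for each vertex found which vertices within distance $3R$ of it belong to $T$. The probability in \eqref{eq:peierls} is therefore at most $\sum_{n\geq|T_0|}q^n\leq(2q)^{|T_0|}$.

\step{2}{Exchanging two copies}
Put $\Delta_X(U):=\bigcup_{v\in[X]}\Delta_v(U)$. By (C1) and (C2),
\begin{equation}\label{eq:stopping}
U'=U\mbox{ on }\Delta_X(U)\quad\Longrightarrow\quad\Delta_X(U')=\Delta_X(U)\ \mbox{ and }\ Y_X(U')=Y_X(U)\,.
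\end{equation}
Let $\mathcal B$ be the finite set of balls on which $\fg$ or $\fg'$ is nonzero, and write $\epsilon_B=\epsilon_r$ if $B$ has radius $r$. Sample $U$ together with a set $\cA\subset\mathcal B$ of \emph{active} balls, from the law proportional to
\begin{equation}\label{eq:active}
\PP(dU)\prod_{B\in\cA}\big(e^{g_B(Y(U))+\epsilon_B}-1\big)\,.
\end{equation}
The factors are nonnegative, and $U$ has law $\nu^\fg$. Given $U$, the balls are active independently, each with probability at most $2\epsilon_B$. Let $(U',\cA')$ be an independent sample for $\fg'$, and let $\mathbf P$ be the joint law.

Call \emph{patches} the sets $\Delta_X(U)$ and $\Delta_X(U')$, the sets $\Delta_B(U)$ for $B\in\cA$, and the sets $\Delta_B(U')$ for $B\in\cA'$. The first two intersect. Let $K$ be the union of all patches connected to them through intersections, so that each patch is contained in $K$ or disjoint from it. The \emph{exchange} swaps $U$ and $U'$ on $K$, and moves each active ball with $[B]\subset K$ to the other copy.

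By \eqref{eq:stopping}, each patch inside $K$ moves to the other copy together with the corresponding values $Y_B$ or $Y_X$, and the other patches and their values are unchanged. So $K$ is unchanged and the exchange is an involution. On each event $\{K=k\}$ it is a fixed permutation of coordinates, which preserves the product of $\PP\otimes\PP$ with counting measure. It also preserves the product of the two densities \eqref{eq:active}, provided that $g_B=g'_B$ for each ball it moves. Finally, it swaps the values of $F$ in the two copies.

For part (a), let $\cE$ be the event that some active ball $B\not\subset X^{+n}$ has $[B]\subset K$. The exchange preserves the restriction of $\mathbf P$ to $\cE^c$, so
\begin{equation}\label{eq:swap-a}
|\mu^\fg(F)-\mu^{\fg'}(F)|\leq2\,\mathbf P(\cE)\,.
\end{equation}
For part (b), take $\fg'=\fg$, and let $\cE'$ be the event that $K$ meets $\Delta_{X'}(U)\cup\Delta_{X'}(U')$. The exchange maps $(\cE')^c$ to itself, and there it fixes both values of $F'$. It thus reverses the sign of $(F(U)-F(U'))(F'(U)-F'(U'))$, whose mean is $2\Cov(F,F')$. Hence
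\begin{equation}\label{eq:swap-b}
|\Cov(F,F')|\leq2\,\mathbf P(\cE')\,.
\end{equation}

\step{3}{Counting chains}
An \emph{object} is a vertex of $\LL$ or a ball $B\in\mathcal B$. For sizes and distances, we identify a ball with the set $[B]\subset\LL$. A vertex is \emph{present} if it is bad in one of the copies, and a ball is present if it is active in one of them. Put $p(v)=4q$ and $p(B)=4\epsilon_B$. Summing over the copy in which each object appears and using \eqref{eq:peierls}, we see that distinct objects $o_1,\ldots,o_k$ are all present with probability at most $\prod p(o_i)$.

A \emph{chain} is a sequence of $k\geq1$ distinct present objects such that consecutive members of $[X],o_1,\ldots,o_k$ are within distance $4R$. Its \emph{length} is $\sum\lambda(o_i)$, where $\lambda(o):=L\diam o+\lambda_0$ and $\lambda_0:=L(4R+1)$. When two patches intersect, the corresponding sets $S_v$ come within distance $4R$ of each other. So on $\cE$, after erasing loops, there is a chain ending at a ball $B\not\subset X^{+n}$, and its length is at least $n$. Likewise, if $\dist(X,X')>\lambda_0$, then on $\cE'$ there is a chain of length at least $\dist(X,X')-\lambda_0$.

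Since $\varphi$ is increasing and $\varphi(t+t')\leq\varphi(t)\varphi(t')$, summing successively over $o_k,\ldots,o_1$ gives
\[
\mathbf P(\exists\mbox{ a chain of length}\geq n)\leq\frac{|X|}{\varphi(n)}\sum_{k\geq1}\Theta^k\,,\qquad\Theta:=(8R+1)^{d+1}\sup_v\sum_{o\ni v}p(o)\,|o|\,\varphi(\lambda(o))\,.
\]
At most $L^d(2r+1)^d$ balls of radius $r$ meet a given block, so
\[
\Theta\leq(8R+1)^{d+1}\Big(4q\,\varphi(\lambda_0)+4L^d\sum_r(2r+1)^{2d}\,\epsilon_r\,\varphi(2r+L+\lambda_0)\Big)\,.
\]
Take $c=\min(a/4,1/L)$. Then $\varphi(\lambda_0)\leq\max(e^{4R+1},(4R+2)^s)$ regardless of $L$, so we can choose $\delta$ to make the first term contribute at most $\frac14$. The series in the second term converges, so we can then choose $\epsilon$ so that it contributes at most $\frac14$ and \eqref{eq:small} holds. Now $\sum\Theta^k\leq1$, and \eqref{eq:swap-a} and \eqref{eq:swap-b} give the proposition with $C=2\varphi(\lambda_0)$; part (b) is trivial when $\dist(X,X')\leq\lambda_0$.\qed

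\smallskip
This choice of $\delta$ has $2qN_0\leq\frac12$. If $\diam S_v\geq k$, then a self-avoiding path from $v$ makes at least $k/(2R)$ steps of length at most $R$ onto bad vertices. So \eqref{eq:peierls} also gives
\begin{equation}\label{eq:S-tail}
\nu^\fg(\diam S_v\geq k)\leq2^{-k/(2R)}\,.
\end{equation}

\subsection{Mixing and coarse graining}\label{subsec:inputs}
Let $\pi=\mu$ in cases (A) and (B), and $\pi=\phi$ in case (C). We denote a configuration of $\pi$ by $\omega$ in all cases. In case (C) we attach the edges $\{x,x+e_i\}$ to the site $x$, so that $\omega_x\in\{0,1\}^d$, and all configurations are admissible. The conditional law $\pi_V^\xi$ in a finite set $V$ then depends on $\xi$ only through which endpoints of the edges of $V$ are joined by open paths avoiding these edges. In cases (B) and (C), $\omega$ consists of binary variables $\omega_e$, which we code by $0$ and $1$, and $\pi_V^\xi$ is stochastically increasing in $\xi$; see~\cite{Gri} for these facts. We use three further known results.

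\begin{enumerate}[(I1)]
\item In cases (B) and (C), let $\omega_e$ be a variable attached to $x$, and let $\pm$ denote the extreme boundary conditions. Then $\pi^+_{B(x,n)}(\omega_e)-\pi^-_{B(x,n)}(\omega_e)$ decays faster than any power of $n$. This is~\cite{ABF} for $h=0$ and $\beta<\beta_c$, \cite[Thm.~1.1]{Ott1} for $h\neq0$, and \cite[Prop.~1.5]{DGR} in case (C).
\item In case (C), with $\phi$-probability at least $1-e^{-ck}$, the restriction of $\omega$ to $B(x,k)$ has a cluster that touches all $2d$ faces and contains every open path of diameter at least $k$ in $B(x,k)$. This is due to Pisztora~\cite{Pis} and Bodineau~\cite{Bod}; see \cite[Eq.~(3.1)]{DGR}.
\item If $G\subset\Z^d$ is finite and $*$-connected (connected under steps of $\ell_\infty$ length $1$), and $H$ is a connected component of $\Z^d\setminus G$, then $H\cap G^{+1}$ is connected. This is \cite[Lem.~2.1]{Ham}, applied in a large box.
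\end{enumerate}
For $d=2$, (I1) and (I2) in case (C) are standard consequences of planar duality and of exponential decay for $\beta<\beta_c$.

In case (C), call a cluster \emph{large} if its diameter is at least $L$. Say that $\omega$ is \emph{screened} at the block $z$ if some large cluster meets $D_z$, and any two sites of $D(z^{+1})$ that lie in large clusters are joined by an open path inside $D(z^{+3})$. This depends only on $\omega$ in $D(z^{+3})$, and
\begin{equation}\label{eq:screened}
\phi(\omega\mbox{ is screened at }z)\to1\qquad\mbox{as }L\to\infty\,.
\end{equation}
Indeed, with probability tending to $1$, the event in (I2) holds for all balls of radius $k=\lfloor L/10\rfloor$ in $D(z^{+3})$. The crossing clusters of two such balls with adjacent centers share a path of diameter at least $k$, so all the crossing clusters are joined inside $D(z^{+3})$. Moreover, a site $x\in D(z^{+1})$ in a large cluster belongs to the crossing cluster of $B(x,k)$.

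\begin{lemma}[rerouting]\label{lem:reroute}
Let $G$ be a finite $*$-connected set of blocks, and suppose that $\omega$ is screened at every block of the \emph{shell} $\sh G:=G^{+1}\setminus G$.
\begin{enumerate}[(i)]
\item For each connected component $H$ of $\Z^d\setminus G$, exactly one large cluster $\sC_H$ meets $D(H\cap\sh G)$, and it meets every block of $H\cap\sh G$.
\item An open path with endpoints in $D(G^{+1})$ can be replaced by an open path in $D(G^{+4})$ with the same endpoints, all of whose new edges lie inside $D((\sh G)^{+3})$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (I3), $H\cap\sh G$ is a connected set of screened blocks. Each of its blocks therefore has a site in a large cluster, and all such sites are joined inside $D((\sh G)^{+3})$. This gives (i). For (ii), if the cluster of the path is not large, then the path already lies in $D(G^{+2})$. Otherwise, each of its excursions out of $D(G^{+1})$ begins and ends in $D(H\cap\sh G)$ for one and the same $H$, and can be replaced by a path of the kind just found.
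\end{proof}

\begin{lemma}[one update]\label{lem:update}
Let $Q$ be a cube of side $L$ and let $\rho=\lfloor\sqrt L\rfloor$. There is a random map $\sT_Q$ on admissible configurations, changing only the sites of $Q$, such that $\sT_Q\xi$ has law $\pi_Q^\xi$ and its values in $Q$ depend on $\xi$ only through the marginal of $\pi_Q^\xi$ on $Q$. Moreover, if $\omega\sim\pi$ is independent of $\sT_Q$, then with probability $1-o(1)$ as $L\to\infty$, uniformly in $Q$, all admissible $\xi$ and all $x\in Q$ satisfy
\begin{equation}\label{eq:update}
\xi=\omega\mbox{ on }B(x,\rho)\setminus Q\quad\Longrightarrow\quad(\sT_Q\xi)_x=(\sT_Q\omega)_x\,.
\end{equation}
\end{lemma}
\begin{proof}
Sample the variables in $Q$ one at a time, in a fixed order. Each is obtained by applying the quantile function of its conditional law, given the configuration off $Q$ and the earlier variables, to an independent uniform variable. The same uniform variables serve for all $\xi$.

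\emph{Cases (B) and (C).} Here $\sT_Q$ is increasing. Fix a variable $e$ attached to $x\in Q$, let $B=B(x,\rho)$, and let $\omega^\pm$ equal $\omega$ on $B$ and be maximal or minimal elsewhere. Under the hypothesis of \eqref{eq:update}, both $\sT_Q\xi$ and $\sT_Q\omega$ lie between $\sT_Q\omega^-$ and $\sT_Q\omega^+$ on $Q$. By monotonicity, $\pi_Q^{\omega^+}(\omega_e)\leq\pi_{Q\cap B}^{\omega^+}(\omega_e)$. The right-hand side is an increasing function of $\omega_B$, so its $\pi$-mean is at most its $\pi_B^+$-mean, which is $\pi_B^+(\omega_e)$. With the symmetric bound for $\omega^-$, we get
\[
\PP\big((\sT_Q\omega^+)_e\neq(\sT_Q\omega^-)_e\big)\leq\pi_B^+(\omega_e)-\pi_B^-(\omega_e)\,.
\]
Now use (I1) and a union bound over the at most $dL^d$ variables in $Q$.

\emph{Case (A).} Tile $\Z^d$ by cubes of side $\ell=\lfloor\rho/2^{d+1}\rfloor$, and color them periodically with $2^d$ colors so that distinct cubes of the same color are at distance greater than $\ell$. Sample the sites of $Q$ in order of color. With probability at least $1-2|\scS|AL^de^{-\alpha\ell}$, each uniform variable is at distance more than $Ae^{-\alpha\ell}$ from all values of the distribution function that it is compared with when computing $\sT_Q\omega$. On this event, \eqref{eq:ssm} shows that a disagreement between $\sT_Q\xi$ and $\sT_Q\omega$ at a site of $Q$ requires a disagreement within distance $\ell$, at a site that was sampled earlier or lies outside $Q$. Follow these disagreements back from $x$ until they leave $Q$. The color strictly decreases with each change of cube inside $Q$, so the total displacement is at most $2^d\cdot2\ell\leq\rho$. This gives \eqref{eq:update}.
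\end{proof}

\subsection{Block dynamics: proof of Proposition~\ref{prop:coding} in cases (A) and (B)}\label{subsec:dynamics}
We code the field $\omega\sim\pi$ in all three cases.

\step{1}{Runs}
Let $L$ be a large multiple of $d+1$. For each $j\in\{0,\ldots,d\}$, the cubes
\[
Q_{z,j}:=D_z+\tfrac{jL}{d+1}(1,\ldots,1)\subset D(z^{+1})\,,\qquad z\in\Z^d\,,
\]
tile $\Z^d$. Let $U_{(z,t)}$ consist of independent copies of the $d+1$ maps $\sT_{Q_{z,j}}$, which we call \emph{updates}; each has finitely many possible values. Order all updates by decreasing $t$, then by increasing $j$, then lexicographically in $z$. Those with a given $t$ form \emph{sweep} $t$, and those with given $t$ and $j$ form a \emph{pass}. A \emph{run} applies finitely many updates, in this order, to an admissible initial configuration.

A \emph{local run} at $v=(z,t)$ starts from any admissible configuration and applies, in order, the $N:=2(d+1)(2R+1)^d$ updates indexed by $z^{+R}\times\{t+1,t\}$. Between updates it may change the configuration outside $D(z^{+9})$ in any admissible way. Thus any run that includes these $N$ updates acts as a local run during the two sweeps. Call $v$ \emph{good} if all local runs at $v$ agree on $D(z^{+3})$ throughout sweep $t$, including its start and end, and if in case (C) they are screened at $z$ throughout that sweep. Otherwise call $v$ bad.

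\step{2}{Proof of (C1)}
Goodness of $v$ depends only on $U$ in $v^{+R}$. To bound its probability, consider a reference run that applies just the $N$ updates to an independent sample of $\pi$. Each of its states has law $\pi$ and is independent of the next update. By Lemma~\ref{lem:update} and \eqref{eq:screened}, with probability $1-o(1)$ every update satisfies \eqref{eq:update} relative to the current reference state, and in case (C) every reference state is screened at $z$. We show that $v$ is then good.

Suppose that a local run disagrees with the reference run at $x\in D(z^{+3})$ at some moment of sweep $t$. Consider the most recent update of a cube $Q\ni x$. By \eqref{eq:update}, just before it the runs disagreed at a site of $B(x,\rho)\setminus Q$. Jump to that site and repeat, going back to the start of the run. There are at most $N$ jumps, so the trajectory stays within distance $N\rho<L$ of $x$. There no outside changes occur, and every site is updated in every pass. Hence, for each $j$, the trajectory jumps out of a cube $Q_{z',j}$ during sweep $t+1$, and so some coordinate of $x$ is within $N\rho$ of $\frac{jL}{d+1}+L\Z$. Two of the $d+1$ values of $j$ must use the same coordinate. This is impossible once $2N\rho<L/(d+1)$. So (C1) holds for large $L$.

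\step{3}{Dependence on $U$}
Let $U$ be regular, let $S=S_{(z_0,0)}(U)$, and let $U'=U$ on $S^{+2R}$. Take a run for $U$ and a run for $U'$, with arbitrary initial configurations, both including all updates indexed by $S^{+2R}$. We claim that
\begin{equation}\label{eq:agree}
\mbox{for every $(z,t)\in S^{+R}$, the two runs agree on $D_z$ throughout sweep $t$.}
\end{equation}
The vertices of $S^{+R}\setminus S$ are good, so \eqref{eq:agree} holds for them. If it fails, consider the first moment at which it does, at some $(z,t)\in S$. This is not the start of sweep $t$, because $(z,t+1)\in S^{+R}$. So the failure is caused by the update of a cube $Q$ meeting $D_z$. Both runs use the same map for this update, and $Q\subset D(z^{+1})$. To get a contradiction, it is enough to check that the two conditional laws in $Q$ coincide just before it.

In cases (A) and (B) this is clear, since the runs agree on $D(z^{+2})$. In case (C), let $S^t:=\{y:(y,t)\in S\}$, and let $G$ be the $*$-connected component of $z$ in $(S^t)^{+4}$. The runs agree on $D(G^{+4})$, as $8\leq R$. Every $y\in\sh G$ is at distance exactly $5$ from $S^t$. So $(y,t)$ is good, both configurations are screened at $y$, and $D(y^{+3})$ is disjoint from $Q$. By Lemma~\ref{lem:reroute}(ii), if two endpoints of edges of $Q$ are joined by an open path avoiding these edges, then they are joined by such a path inside $D(G^{+4})$. The two conditional laws thus coincide, which proves \eqref{eq:agree}.

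Now consider the run that uses all updates with $\|z\|_\infty\leq n$ and $t\leq n$. By \eqref{eq:agree} with $U'=U$, its final state converges pointwise as $n\to\infty$ to a limit $\omega(U)$, which does not depend on the initial configuration. Starting from an independent sample of $\pi$ shows that $\omega(U)\sim\pi$. Finally, \eqref{eq:agree} gives (C2) for $\omega(U)$. This completes cases (A) and (B).\qed

\subsection{The ordered phase: proof of Proposition~\ref{prop:coding} in case (C)}\label{subsec:ordered}
It remains to code the products $\sigma_x\sigma_{x+e_i}$. Add to $U_{(z,0)}$ independent uniform signs $(\tau_x)_{x\in D_z}$; these affect neither the bad set nor $\omega=\omega(U)$. Let $U$ be regular.

For a finite cluster $C$ of $\omega$, let $\min C$ be its lexicographically first site, and let $y$ be the block of that site. By regularity, one of the blocks $y-e_1,y-2e_1,\ldots$ is screened. The \emph{parent} of $C$ is the unique large cluster meeting the first such block. Join $C$ to its parent by an edge labeled $\tau_{\min C}$. A parent reaches strictly further in the direction $-e_1$ than its child, so this graph on the clusters is a forest.

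For a block $z$, let $G=G(z)$ be the set from Step~3 above, with $z_0=z$ and $t=0$. Then $\omega$ is screened on $\sh G$. Let $H_\infty$ be the unbounded component of $\Z^d\setminus G$, and put $\sC(z):=\sC_{H_\infty}$. Let $\cK$ be the finite set consisting of the clusters contained in $D(G)$ and of the clusters $\sC_H$ from Lemma~\ref{lem:reroute}. By part (i) of that lemma, $\cK$ contains every large cluster that meets $D(G^{+1})$. Since $z^{+4}\subset G$, it also contains every cluster that meets $D(z^{+1})$.

\begin{lemma}\label{lem:parents}
Every $C\in\cK\setminus\{\sC(z)\}$ avoids $D(H_\infty)$, and so is finite. Moreover, $\min C\in D(G^{+1})$, the search for the parent of $C$ examines only blocks of $G^{+1}$, and that parent belongs to $\cK$.
\end{lemma}
\begin{proof}
Suppose that $C\in\cK$ meets $D(H)$ for a component $H$ of $\Z^d\setminus G$. Then $C$ is large, and since it is connected and meets $D(G^{+1})$, it meets $D(H\cap\sh G)$. So $C=\sC_H$, which proves the first assertion.

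Let $y$ be the block of $\min C$. If $y\notin G$, then $y$ lies in a bounded component $H$, and $C=\sC_H$. The blocks of $H$ with minimal first coordinate belong to $\sh G$, so $C$ meets them. Hence $y$ is one of them, and $y-e_1\in G$. Thus in every case $y$ or $y-e_1$ lies in $G$, and the search stops at the latest when it leaves $G$ and enters the screened shell. The parent is then a large cluster meeting $D(G^{+1})$, so it is in $\cK$.
\end{proof}

Let $x\in D_z$. By Lemma~\ref{lem:parents}, the ancestral lines of the clusters of $x$ and $x+e_i$ stay in $\cK$ until they reach $\sC(z)$, which they must do. So the forest is a tree. Given $\omega$, its labels are independent and uniform. Give the infinite cluster spin $+1$, and let each label be the product of the spins of the two clusters it joins. The resulting pair $(\sigma,\omega)$ has the Edwards--Sokal law.

The product $\sigma_x\sigma_{x+e_i}$ equals the product of the labels along the two ancestral lines up to $\sC(z)$, and we take this as its definition for all regular $U$. By Lemma~\ref{lem:reroute}(ii), the configuration in $D(G^{+4})$ determines the partition of $D(G^{+1})$ into clusters. It also determines which of these clusters are large and which blocks of $G^{+1}$ are screened. By Lemma~\ref{lem:parents}, it therefore determines the two ancestral lines and the sites carrying their labels, all of which lie in $D(G^{+1})$. If $U'=U$ on $\Delta_{(z,0)}(U)$, then $G$ and these signs are unchanged, and so is $\omega$ on $D(G^{+4})$, by \eqref{eq:agree}. This proves (C2).\qed

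\smallskip
The spins themselves are not local functions of $Y$. For Corollary~\ref{cor:decay} we approximate them by such functions.

\begin{lemma}\label{lem:spins}
In case {\rm(C)}, for every $x$ and $n\geq1$ there is a $\{\pm1\}$-valued function $\sigma_x^{(n)}$ of $Y$ in $B(x,2n)$ such that $\mu^\fg(\sigma_x\neq\sigma_x^{(n)})\leq C'e^{-c'n}$ for all $\fg$ as in Proposition~\ref{prop:compare}. The constants $C',c'>0$ do not depend on $x,n,\fg$.
\end{lemma}
\begin{proof}
Let $\sigma_x^{(n)}:=\sigma_x\sigma_u$, where $u$ is the first site of $B(x,n)$ whose cluster has diameter at least $n$, and $u=x$ if there is none. Let $\mathsf B(y)$ be the bounding box of $D(G(y)^{+1})$. It contains $D_y$ and has diameter at most $L(\diam S_{(y,0)}+11)$. By \eqref{eq:S-tail} and a union bound over $y$, outside an event of $\nu^\fg$-probability $C'e^{-c'n}$, every $\mathsf B(y)$ that meets $B(x,n)$ has diameter less than $n$. Assume this.

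Let $C$ be a finite cluster, with $\min C\in D_y$. The cluster $C^+:=\sC(y)$ meets blocks of the shell beyond every face of the bounding box of $D(G(y))$. In particular $C\neq C^+$, so $C$ lies in that bounding box, by Lemma~\ref{lem:parents}. This has two consequences. First, every finite cluster meeting $B(x,n)$ has diameter less than $n$. Second, if the bounding box of $C$ contains $x$, then $\mathsf B(y)\subset B(x,n)$, so $C^+$ meets $B(x,n)$, and its bounding box strictly contains that of $C$. Iterating $C\mapsto C^+$ from the cluster of $x$, we conclude that the infinite cluster meets $B(x,n)$. So $u$ belongs to it, and $\sigma_u=+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:radius} and Corollary~\ref{cor:decay}}\label{subsec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Set $g_B=0$ for $B\not\subset\Lambda$, and put $\epsilon'=e^{-C_0-\kappa}$. We take $C_0$ large enough for Proposition~\ref{prop:compare} to apply, with $\varphi(t)=e^{ct}$. Let $\fg^{x,n}$ keep only the terms of $\fg$ on balls inside $B(x,n)$, and define
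\[
\psi_x(n):=\sum_{r\leq n}\int_0^1\mu^{t\fg^{x,n}}(g_{x,r})\,dt\qquad(x\in\Lambda)\,.
\]
As $\Lambda$ is connected, $\psi_x(n)$ takes a constant value $\psi_x(\infty)$ for $n\geq|\Lambda|$. Differentiating $\log Z_\Lambda^{t\fg}$ in $t$ gives $\log Z_\Lambda^\fg=\sum_x\psi_x(\infty)$. By Proposition~\ref{prop:compare}(a) with $X=B(x,r)$, and since $c\leq a/4$,
\begin{equation}\label{eq:psi}
|\psi_x(\infty)-\psi_x(n)|\leq\sum_{r\leq n}2(2r+1)^d\epsilon'e^{-ar}e^{-c(n-r)}+\sum_{r>n}\epsilon'e^{-ar}\leq C_1\epsilon'e^{-cn}\,,
\end{equation}
and $|\psi_x(n)|\leq C_1\epsilon'$, for some $C_1=C_1(d,a)$.

Let $M=\lceil(\kappa+2)/c\rceil$, which is at most $C_0\kappa$ for large $C_0$. Put
\[
u_{x,1}:=e^{\psi_x(M)}-1\,,\qquad u_{x,k}:=e^{\psi_x(Mk)-\psi_x(M(k-1))}-1\quad(2\leq k\leq|\Lambda|)\,.
\]
Then $Z_\Lambda^\fg=\prod_{x,k}(1+u_{x,k})$, and \eqref{eq:psi} gives, for large $C_0$,
\[
|u_{x,k}|\leq4C_1\epsilon'e^{-(\kappa+2)(k-1)}\leq e^{-(\kappa+2)k}\,.
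\]
Let $\gamma_{x,k}$ consist of the $k$ sites closest to $x$ in the graph distance of $\Lambda$, with ties broken lexicographically; it is a polymer containing $x$. Expand the product, and group the chosen pairs $(x,k)$ into components according to the intersections of the sets $\gamma_{x,k}$. This gives (E1), with compatibility being disjointness, for the weights
\[
\sw^\fg(\gamma):=\sum_J\prod_{(x,k)\in J}u_{x,k}\,,
\]
where $J$ runs over the sets of pairs whose $\gamma_{x,k}$ have a connected intersection graph and union $\gamma$. Each such $J$ has $\sum_{(x,k)\in J}k\geq|\gamma|$, so
\[
|\sw^\fg(\gamma)|\leq e^{-(\kappa+1)|\gamma|}\prod_{x\in\gamma}\prod_{k\geq1}(1+e^{-k})\leq e^{-\kappa|\gamma|}\,,
\]
which is (E2). Finally, $u_{x,k}$ depends only on the terms of $\fg$ inside $B(x,Mk)$, and this ball lies in $\gamma^{+M|\gamma|}$ whenever $\gamma_{x,k}\subset\gamma$. This is (E3).
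\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
Apply Proposition~\ref{prop:compare} with $s+d$ in place of $s$. In cases (A) and (B), part (a) shows that $\mu_\Lambda^\fg(F)$ is Cauchy as $\Lambda\uparrow\Z^d$ for every local $F$. Part (b) gives the covariance bound, which passes to the limit.

In case (C), replace each spin $\sigma_x$ in $F$ and $F'$ by $\sigma_x^{(n)}$. The new functions depend on $Y$ in $X^{+2n}$ and $(X')^{+2n}$, and $|X^{+2n}|\leq(4n+1)^d|X|$. Put $\vartheta_n:=e^{-c'n}+n^d/\varphi(n)$. Lemma~\ref{lem:spins} and Proposition~\ref{prop:compare} give
\begin{align*}
|\mu_\Lambda^\fg(F)-\mu_{\Lambda'}^\fg(F)|&\leq C|X|\,\vartheta_n&&\mbox{if }\Lambda\cap\Lambda'\supset X^{+3n}\,,\\
|\Cov(F,F')|&\leq C(|X|+|X'|)\,\vartheta_n&&\mbox{if }\dist(X,X')\geq5n\,.
\end{align*}
Since $\vartheta_n$ decays exponentially under the first hypothesis on $\fg$, and is $O(n^{-s})$ under the second, both conclusions follow.
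\end{proof}

\begin{thebibliography}{99}
\bibitem{ABF} M.~Aizenman, D.~J. Barsky, and R.~Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \emph{J. Stat. Phys.}, 47:343--374, 1987.
\bibitem{vdB} J.~van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.}, 152:161--166, 1993.
\bibitem{Bod} T.~Bodineau. Slab percolation for the Ising model. \emph{Probab. Theory Related Fields}, 132:83--118, 2005.
\bibitem{BK} F.~G. S.~L. Brand\~ao and M.~J. Kastoryano. Finite correlation length implies efficient preparation of quantum thermal states. \emph{Comm. Math. Phys.}, 365:1--16, 2019.
\bibitem{DG} L.~D'Alimonte and L.~Gassmann. Uniform analyticity of local observables in FK-percolation and analyticity of the Ising spontaneous magnetisation. Preprint, arXiv:2604.18558, 2026.
\bibitem{DM1} R.~L. Dobrushin and M.~R. Martirosyan. Nonfinite perturbations of Gibbs fields. \emph{Theoret. and Math. Phys.}, 74:10--20, 1988.
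\bibitem{DM2} R.~L. Dobrushin and M.~R. Martirosyan. Possibility of high-temperature phase transitions due to the many-particle nature of the potential. \emph{Theoret. and Math. Phys.}, 75:443--448, 1988.
\bibitem{DGR} H.~Duminil-Copin, S.~Goswami, and A.~Raoufi. Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature. \emph{Comm. Math. Phys.}, 374:891--921, 2020. Numbering as in arXiv:1808.00439.
\bibitem{Gri} G.~Grimmett. \emph{The random-cluster model}. Springer, Berlin, 2006.
\bibitem{Gro} L.~Gross. Decay of correlations in classical lattice models at high temperature. \emph{Comm. Math. Phys.}, 68:9--27, 1979.
\bibitem{Ham} A.~Hammond. Greedy lattice animals: geometry and criticality. \emph{Ann. Probab.}, 34:593--637, 2006.
\bibitem{HS} M.~Harel and Y.~Spinka. Finitary codings for the random-cluster model and other infinite-range monotone models. \emph{Electron. J. Probab.}, 27, 2022.
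\bibitem{HH} C.~Hofer-Temmel and P.~Houdebert. Disagreement percolation for Gibbs ball models. \emph{Stochastic Process. Appl.}, 129:3922--3940, 2019.
\bibitem{KP} R.~Koteck\'y and D.~Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.}, 103:491--498, 1986.
\bibitem{LL} B.~Laslier and E.~Lubetzky. Radius decay and boundary polymers: cluster expansion for long-range many-body tilts. Preprint, arXiv:2611.17193, 2026.
\bibitem{MO} F.~Martinelli and E.~Olivieri. Approach to equilibrium of Glauber dynamics in the one phase region. I. The attractive case. \emph{Comm. Math. Phys.}, 161:447--486, 1994.
\bibitem{Ott1} S.~Ott. Weak mixing and analyticity of the pressure in the Ising model. \emph{Comm. Math. Phys.}, 377:675--696, 2020.
\bibitem{Ott2} S.~Ott. Weak mixing and analyticity in random cluster and low temperature Ising models. Preprint, arXiv:2003.05879, 2020.
\bibitem{Pis} A.~Pisztora. Surface order large deviations for Ising, Potts and percolation models. \emph{Probab. Theory Related Fields}, 104:427--466, 1996.
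\bibitem{RS} G.~Ray and Y.~Spinka. Finitary codings for gradient models and a new graphical representation for the six-vertex model. \emph{Random Structures Algorithms}, 61:193--232, 2022.
\bibitem{Spi} Y.~Spinka. Finitary codings for spatial mixing Markov random fields. \emph{Ann. Probab.}, 48:1557--1591, 2020.
\bibitem{Usu} S.~Usuki. Stability of uniqueness and coexistence of equilibrium states of the Ising model under long range perturbations. arXiv:2110.15540, 2021.
\bibitem{Zah} M.~Zahradn\'{\i}k. An alternate version of Pirogov--Sinai theory. \emph{Comm. Math. Phys.}, 93:559--581, 1984.
\end{thebibliography}

\end{document}
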